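\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Random Locations of Periodic Stationary Processes\\ via Level Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shen, Shen and Wang: the distributions of intrinsic location functionals of periodic stationary processes form the closed convex hull of an explicit family of distributions with integer-valued densities. We first slide the interval once around the circle and count level crossings of the location. This gives one formula for the density, from which all the required properties follow. We then show that a single rule, the first point of one set or else the last point of another, produces every distribution in the hull. The proof uses no ergodic theory and no earlier result on random locations.
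\end{abstract}

\section{Introduction}

Stationarity does not force the location of the supremum of a process over an interval to be uniformly distributed, but it does restrict the distribution. Samorodnitsky and Shen \cite{SS12,SS13a} described the restriction as a bound on the total variation of the density. In \cite{SS13b} they extended the bound to all intrinsic location functionals, a class which also contains first and last hitting times. Shen \cite{Shen16} represented these functionals by partially ordered random sets, and Luo, Shen and Shen \cite{LSS} used such an order to derive the bound from a conservation law.

For processes with period $1$ and intervals of length $T\le 1$, Shen, Shen and Wang \cite{SSW} determined all the possible distributions. Their main theorem (Theorems 3.5 and 3.6 in the arXiv version) says that these form the closed convex hull of an explicit set $E_T$, recalled in Definition \ref{def:E}. Theirs is the only proof we know. One inclusion rests on four results: the ergodic decomposition, a description of periodic ergodic processes, the variation bound of \cite{SS13b} and the order representation of \cite{Shen16}. A case analysis and a perturbation of the order then supply the finer properties of the density. The other inclusion combines three functionals with two constructions of sample paths.

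Here we prove the whole theorem directly from the definitions. For the first inclusion, we fix a path and let the interval slide. Seen from the interval, the location moves down at unit speed while it is in the interior, and each jump starts at $0$ or ends at $T$. In one period a level is crossed equally often in both directions, so the density at $t$ is the number of jumps over $t$. Absolute continuity, integer values, the variation bound and the lower bound all come from this count. For the second inclusion, we split the density into two monotone parts and turn their level sets into the gaps of one closed set. The verification is a table with four rows, and compactness gives the closed convex hull. The resulting paths are always continuous, whereas the construction in \cite{SSW} passes to c\`adl\`ag paths when a boundary mass vanishes.

Several ingredients have precedents. The motion of the location under sliding was described by Shen \cite[Section 5]{Shen16} and, for the minimum of Brownian motion, by Pitman and Tang \cite[Section 3.1]{PT}; Lemma \ref{lem:slide} proves the part that we need. Finding a density by balancing crossings is a classical method in queueing theory \cite{BP,Zaz}, and the conservation law of \cite{LSS} is an averaged relative of our formula \eqref{eq:density}. Lemma \ref{lem:split} is an integer-valued counterpart of the description of extreme points in \cite{SS13b}. Laying the blocks of a density end to end along a period is the idea of \cite{SS12}. It is also used in \cite{SSW}, where hitting times realize the monotone densities. What we add is the use of the crossing count to obtain all the properties defining $E_T$ at once, and a rule which removes the need to group the blocks into components and to assign heights to them.

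Section 2 contains the definitions and a reformulation of the variation bound. In Section 3 we prove the first inclusion and state the second, which is proved in Section 4.

\section{Notation and preliminaries}

Fix $T\in(0,1]$, and let $U$ be uniform on $[0,1]$. Write $\theta_cg=g(\cdot+c)$. Let $H$ be a set of continuous, or more generally c\`adl\`ag, functions on $\mathbb R$ with period $1$, closed under all $\theta_c$ and carrying the cylindrical $\sigma$-field. By right-continuity, $(g,c)\mapsto\theta_cg$ is jointly measurable. The family of intervals $[a,b]$ with $a<b$ is denoted by $\mathcal I$.

\begin{definition}[\cite{SS13b}]\label{def:ilf}
An \emph{intrinsic location functional} assigns to each $g\in H$ and $I\in\mathcal I$ a point $L(g,I)\in I\cup\{\infty\}$, measurably in $g$, so that for all $c\in\mathbb R$ and all $J\subseteq I$ in $\mathcal I$:
\begin{enumerate}
\item (Shift compatibility) $L(g,I)=L(\theta_cg,I-c)+c$, where $\infty+c=\infty$;
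\item (Stability) $L(g,I)\in J$ implies $L(g,J)=L(g,I)$;
\item (Consistency) $L(g,J)\ne\infty$ implies $L(g,I)\neq\infty$.
\end{enumerate}
\end{definition}

For a stationary process $\mathbf X$ with paths in $H$, let $F^{\mathbf X}_{L,T}$ be the law of $L(\mathbf X,[0,T])$. Let $I_{L,T}$ be the set of these laws as $\mathbf X$ varies, and let $I_T=\bigcup_L I_{L,T}$. The laws live on the compact space $[0,T]\cup\{\infty\}$, in which $\infty$ is isolated. We write $\mathcal P_T$ for the set of laws on this space whose restriction to $(0,T)$ is absolutely continuous. A function $f$ on $(0,T)$ satisfies the \emph{variation constraint} if
\begin{equation}
\mathrm{TV}_{(s,t)}(f)\le f(s)+f(t)\qquad\text{for all }0<s<t<T, \tag{TV}
\end{equation}
where the left side is the total variation of $f$ on the open interval $(s,t)$.

\begin{definition}[\cite{SSW}]\label{def:E}
The set $E_T$ consists of the laws $F\in\mathcal P_T$ which have a c\`adl\`ag density $f$ on $(0,T)$ with the following properties.
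\begin{enumerate}
\item The values of $f$ are non-negative integers.
\item (TV) holds for $f$.
\item Suppose that $F[0,T]>0$, and that $F[0,t]<1$ and $F[t,T]<1$ for every $t\in(0,T)$. Then $f\ge1$ on $(0,T)$, and if in addition $F(\{\infty\})>0$, then (TV) holds for $f-1$.
\end{enumerate}
\end{definition}

Let $C(E_T)$ be the weakly closed convex hull of $E_T$. We take the closure among all laws on $[0,T]\cup\{\infty\}$. It will turn out to lie in $\mathcal P_T$, so taking it within $\mathcal P_T$ gives the same set.

We use three textbook facts about a compact metric space. Its probability measures form a weakly compact set. Its non-empty closed subsets form a compact space in the Hausdorff metric. Finally, by the Hahn--Banach theorem, a law $F$ belongs to the closed convex hull of a set $E$ of laws if $\int h\,\mathrm dF\le\sup_{G\in E}\int h\,\mathrm dG$ for every continuous $h$.

The variation constraint enters only through the next lemma.

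\begin{lemma}\label{lem:split}
An integer-valued c\`adl\`ag function $f$ on $(0,T)$ satisfies \textup{(TV)} if and only if $f=p+q$, where $p$ is non-increasing, $q$ is non-decreasing, and both take non-negative integer values.
\end{lemma}

\begin{proof}
For such a sum, $\mathrm{TV}_{(s,t)}(f)\le p(s)+q(t)\le f(s)+f(t)$.

Conversely, $f$ has finitely many jumps in each compact subinterval. Write $f=p+q$ with integer-valued step functions, $p$ making the downward jumps and $q$ the upward ones. At continuity points $s<t$ we have $\mathrm{TV}_{(s,t)}(f)=p(s)-p(t)+q(t)-q(s)$, so (TV) reads $p(t)+q(s)\ge0$. Hence $\inf p$ and $\inf q$ are finite and have a non-negative sum. Now replace $p$ by $p+\inf q$ and $q$ by $q-\inf q$.
\end{proof}

\section{Distributions of intrinsic location functionals}

We begin with one path, shifted uniformly. For $g\in H$, let $F^g_{L,T}$ be the law of
\[
L(\theta_Ug,[0,T])=L(g,[U,U+T])-U.
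\]

\begin{proposition}\label{prop:path}
For every intrinsic location functional $L$ and every $g\in H$, the law $F^g_{L,T}$ belongs to $E_T$.
\end{proposition}

Fix $L$ and $g$. Call $u\in\mathbb R$ \emph{void} if $L(g,[u,u+T])=\infty$, and put
\[
\ell(u)=\begin{cases}u&\text{if $u$ is void},\\ L(g,[u,u+T])&\text{otherwise},\end{cases}
\qquad\quad \varphi(u)=\ell(u)-u\in[0,T].
\]
By shift compatibility, $\varphi$ and the set of void points have period $1$. The law of $\varphi(U)$ is $F^g_{L,T}$ with the mass at $\infty$ moved to $0$.

\begin{lemma}\label{lem:slide}
\textup{(a)} The function $\ell$ is non-decreasing. In particular, $\varphi$ has one-sided limits and at most countably many discontinuities, and $\varphi(u-)\le\varphi(u)\le\varphi(u+)$.

\textup{(b)} If $\varphi(u-)>0$ and $\varphi(u+)<T$, then $\ell$ is constant near $u$.

\textup{(c)} If some but not all points are void, then $\varphi(u-)=0$ and $\varphi(u+)=T$ for some $u$.
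\end{lemma}

\begin{proof}
Let $v<w<v+T$. We first show that
\begin{equation}\label{eq:overlap}
\ell(v)\ge w\ \text{ and }\ \ell(w)\le v+T\quad\Longrightarrow\quad\ell(v)=\ell(w).
\end{equation}
Both values lie in $J=[w,v+T]$. Since $\ell(v)>v$, the point $v$ is not void, and stability gives $L(g,J)=\ell(v)$. By consistency $w$ is not void either, and stability gives $L(g,J)=\ell(w)$.

(a) If $\ell(w)<\ell(v)$, then $w\le\ell(w)<\ell(v)\le v+T$, contradicting \eqref{eq:overlap}. So $\ell(v)\le\ell(w)$ whenever $0<w-v<T$, which suffices.

(b) Apply \eqref{eq:overlap} to $v=u-\varepsilon$ and $w=u+\varepsilon$ with $\varepsilon$ small, and use (a).

(c) By periodicity, some void point lies to the left of a non-void point. Repeated bisection gives void points $v_n$ and non-void points $w_n$ converging monotonically to a common limit $u$, with $v_n\le u\le w_n$. Once $w_n-v_n<T$, we have $\ell(w_n)>v_n+T$. Otherwise $L(g,[w_n,v_n+T])$ would be finite by stability, and $v_n$ would be non-void by consistency. Hence $\ell(u-)\le\lim\ell(v_n)=u$ and $\ell(u+)\ge\lim\ell(w_n)\ge u+T$.
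\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Write $F=F^g_{L,T}$. Regard $\varphi$ as a function on the circle $\mathbb R/\mathbb Z$, and let $D$ be its set of discontinuities. We will show that the density of $F$ is
\begin{equation}\label{eq:density}
f(t)=\sum_{u\in D}\mathbb I_{[\varphi(u-),\,\varphi(u+))}(t),\qquad 0<t<T.
\end{equation}

\underline{Properties 1 and 2}. By Lemma \ref{lem:slide}(b), each interval in \eqref{eq:density} has $0$ or $T$ as an endpoint. Their lengths are the jumps of $\ell$ in one period, and so add up to at most $1$. Thus only finitely many of them meet any given $[\varepsilon,T-\varepsilon]$, and $f$ is c\`adl\`ag with non-negative integer values. Every term is monotone on $(0,T)$, so $f$ satisfies (TV) by Lemma \ref{lem:split}.

\underline{The density}. Let $O=\{u\notin D:0<\varphi(u)<T\}$. By Lemma \ref{lem:slide}(b), $O$ is open and $\varphi$ has slope $-1$ on each of its components. As $D$ is countable, a change of variable on each component shows that $F$ is absolutely continuous on $(0,T)$, with density
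\[
N(t)=\#\{u\in O:\varphi(u)=t\}.
\]
Fix $t\in(0,T)$ outside the countable set $\{\varphi(u\pm):u\in D\}$. Each point $u$ of the circle is of one of three kinds:
\begin{itemize}
\item $t\notin[\varphi(u-),\varphi(u+)]$, and $\varphi-t$ has a constant non-zero sign near $u$;
\item $\varphi(u-)<t<\varphi(u+)$, and $\varphi-t$ passes from negative to positive at $u$;
\item $u\in O$ and $\varphi(u)=t$, and $\varphi-t$ passes from positive to negative at $u$.
\end{itemize}
In every case the sign is constant on a short arc on either side of $u$. By compactness there are finitely many points of the last two kinds. The sign is constant between them, so the two kinds alternate around the circle. Their numbers are $f(t)$ and $N(t)$, whence $f(t)=N(t)$. Thus $f$ is a density of $F$. We also see that $f(t)\ge1$, unless $\varphi<t$ everywhere or $\varphi>t$ everywhere.

\underline{Property 3}. Assume its hypothesis. If $F(\{\infty\})=0$, then $\varphi(U)$ has law $F$, and the hypothesis excludes the two exceptions just mentioned. So $f\ge1$ outside a countable set, and hence everywhere by right-continuity. If $F(\{\infty\})>0$, then Lemma \ref{lem:slide}(c) applies, and one term of \eqref{eq:density} is identically $1$. The other terms add up to $f-1$, which is therefore non-negative and satisfies (TV) by Lemma \ref{lem:split}.
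\end{proof}

Averaging over the path gives the first half of the main theorem.

\begin{theorem}\label{thm:direct}
For every intrinsic location functional $L$, the set $I_{L,T}$ is convex and is contained in $\mathcal P_T\cap C(E_T)$.
\end{theorem}

\begin{proof}
A mixture of stationary laws on $H$ is stationary, so $I_{L,T}$ is convex. Let $\mathbf X$ be stationary with law $\mathbb P_{\mathbf X}$. By stationarity and Fubini's theorem, for every Borel set $\Gamma$,
\begin{equation}\label{eq:mixture}
F^{\mathbf X}_{L,T}(\Gamma)=\int_0^1\mathbb P\bigl(L(\theta_u\mathbf X,[0,T])\in\Gamma\bigr)\,\mathrm du=\int_HF^g_{L,T}(\Gamma)\,\mathbb P_{\mathbf X}(\mathrm dg).
\end{equation}
By Proposition \ref{prop:path}, this is a mixture of members of $E_T$. Hence it lies in $\mathcal P_T$, and by the Hahn--Banach criterion it lies in $C(E_T)$.
\end{proof}

\begin{remark}
The law $F^g_{L,T}$ does not change when $g$ is shifted. If $\mathbf X$ is ergodic, the integrand on the right of \eqref{eq:mixture} is thus almost surely constant for each $\Gamma$, and so $F^{\mathbf X}_{L,T}\in E_T$. This recovers Proposition 3.2 of \cite{SSW}.
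\end{remark}

The second half, proved in the next section, needs only one functional.

\begin{theorem}\label{thm:converse}
There is an intrinsic location functional $L^*$, defined on all continuous functions with period $1$, such that $C(E_T)\subseteq I_{L^*,T}$ for every $T\in(0,1]$. Consequently,
\[
I_T=I_{L^*,T}=C(E_T).
\]
\end{theorem}

\section{A first-or-last intrinsic location functional}

Let $\mathcal K$ be the set of pairs $(A,B)$ of closed, possibly empty, $1$-periodic subsets of $\mathbb R$ with $A\subseteq B$. For $(A,B)\in\mathcal K$ and $I\in\mathcal I$, put
\[
\Lambda_{A,B}(I)=\begin{cases}
\min(A\cap I)&\text{if $I$ meets $A$},\\
\max(B\cap I)&\text{if $I$ meets $B$ but not $A$},\\
\infty&\text{otherwise}.
\end{cases}
\]
Let $F_{A,B}$ be the law of $\Lambda_{A,B}([U,U+T])-U$. To turn this rule into a functional of a path, write $d_A(t)$ for the distance from $t$ to $A$, with $d_\emptyset\equiv1$.

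\begin{definition}
For a continuous function $g$ with period $1$, let
\[
A(g)=\{t:g(t)=0\},\qquad B(g)=\{t:g(t)=d_{A(g)}(t)\}.
\]
The \emph{first-or-last functional} is $L^*(g,I)=\Lambda_{A(g),B(g)}(I)$.
\end{definition}

Every pair $(A,B)\in\mathcal K$ comes from a path: for $g=d_A+d_B$ we have $A(g)=A$, and then $B(g)=B$.

Let us check that $L^*$ is an intrinsic location functional. Both sets move with $g$, which gives shift compatibility. A first or last point remains first or last in any subinterval containing it, and a subinterval misses $A(g)$ if the whole interval does; this gives stability. Consistency holds because $L^*(g,I)$ is finite exactly when $I$ meets $B(g)$. For measurability, let $J$ be a compact interval. The event that $A(g)$ meets $J$ is $\{\min_J|g|=0\}$, which is measurable. Hence $d_{A(g)}(t)$ is measurable in $g$ for each $t$, and so is the event $\{\min_J|g-d_{A(g)}|=0\}$ that $B(g)$ meets $J$. It follows that the first and last points of both sets in $I$ are measurable.

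\begin{proposition}\label{prop:realize}
Every $F\in E_T$ equals $F_{A,B}$ for some $(A,B)\in\mathcal K$.
\end{proposition}

\begin{proof}
Let $a,b,c$ be the masses of $F$ at $0,T,\infty$. Since $\delta_\infty=F_{\emptyset,\emptyset}$, we may assume $c<1$. Write the density as $f=p+q$ by Lemma \ref{lem:split}. If $c>0$, then property 3 applies, and we arrange that $p\ge1$ by splitting $f-1$ instead and adding $1$ to its non-increasing part. Let $x_i$ and $y_i$ be the lengths of the intervals $\{p\ge i\}$ and $\{q\ge i\}$. With $\lambda_J$ denoting Lebesgue measure on $J$,
\begin{equation}\label{eq:blocks}
F=a\delta_0+b\delta_T+c\delta_\infty+\sum_{i\ge1}\lambda_{(0,x_i)}+\sum_{i\ge1}\lambda_{(T-y_i,T)},
\end{equation}
and $x_1=T$ if $c>0$. As $F$ has mass $1$, we can cut $[0,1]$ into consecutive pieces, some possibly degenerate, of lengths
\[
a,\ \ \dots,\ x_3,\ x_2,\ \ x_1+c,\ \ y_1,\ \ y_2,\ y_3,\ \dots,\ \ b.
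\]
Let $[\alpha,m]$ and $[m,\beta]$ be the pieces of lengths $x_1+c$ and $y_1$. Delete the interiors of all the pieces except the two end pieces of lengths $a$ and $b$, and extend the remaining closed set periodically to a set $S$.

We make two observations about the window $[u,u+T]$, measuring positions from its left end $u$.
\begin{enumerate}
\item[(i)] The first point of $S$ in the window is at position $0$ when $u\in S$. It sweeps $(0,x)$ at unit speed while $u$ crosses a gap of $S$ of length $x\le T$.
\item[(ii)] The last point of $S$ in the window is at position $T$ when $u+T\in S$. It sweeps $(T-y,T)$ at unit speed while $u+T$ crosses a gap of length $y\le T$.
\end{enumerate}
If $F[0,t]=1$ for some $t\in(0,T)$, then $b=c=0$ and $q=0$, and (i) gives $F=F_{S,S}$. If $F[t,T]=1$ for some $t\in(0,T)$, then $a=c=0$ and $p=0$, and (ii) gives $F=F_{\emptyset,S}$.

Otherwise $f\ge1$ by property 3. Then $x_1+y_1\ge T$, and so $0\le\alpha\le\beta-T\le1-T$. Take
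\[
A=(S\cap[0,\alpha])+\mathbb Z,\qquad B=S,
\]
and let $u$ run through the period $(-T,1-T)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{range of }u&\text{point selected}&\text{contribution to }F_{A,B}\\ \hline
(-T,0)&0&\lambda_{(0,T)}\\
(0,\alpha)&\text{first point of }S&a\delta_0+\sum_{i\ge2}\lambda_{(0,x_i)}\\
(\alpha,\beta-T)&m,\text{ if it is in the window}&\lambda_{(T-y_1,x_1)}+c\delta_\infty\\
(\beta-T,1-T)&\text{last point of }S&b\delta_T+\sum_{i\ge2}\lambda_{(T-y_i,T)}
\end{array}
\]
The first row holds because $A$ contains $0$ and misses $(\alpha-1,0)\supseteq(-T,0)$. The second follows from (i), since $\alpha\in S$. In the last two rows the window lies in $(\alpha,1)$ and so misses $A$. The fourth row therefore follows from (ii). In the third, the window lies in $(\alpha,\beta)$ and can meet $S$ only at $m$. Here $m-u$ sweeps $(T-y_1,x_1+c)$, and it exceeds $T$ on a set of length $c$.

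Since $\lambda_{(0,T)}+\lambda_{(T-y_1,x_1)}=\lambda_{(0,x_1)}+\lambda_{(T-y_1,T)}$, the four rows add up to \eqref{eq:blocks}.
\end{proof}

To reach the closed convex hull, we choose the pair $(A,B)$ at random.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Give $\mathcal K$ the topology of uniform convergence of $(d_A,d_B)$. In each coordinate this is the Hausdorff topology on closed subsets of the circle, with $\emptyset$ isolated. The condition $A\subseteq B$, that is, $d_B\le d_A$, is closed. So $\mathcal K$ is a compact metric space.

We claim that $F_{A,B}$ is weakly continuous on $\mathcal K$. Let $(A_n,B_n)\to(A,B)$. For all but countably many $u$, neither end of $I=[u,u+T]$ is an endpoint of a gap of $A$ or of $B$. For such $u$, the set $A\cap I$ is the closure of $A\cap(u,u+T)$, so each of its points is a limit of points of $A_n\cap I$. Conversely, every subsequential limit of points of $A_n\cap I$ lies in $A\cap I$. Thus either $A\cap I$ is empty and so is $A_n\cap I$ for large $n$, or the first and last points of $A_n\cap I$ converge to those of $A\cap I$. The same holds for $B$. Hence $\Lambda_{A_n,B_n}(I)\to\Lambda_{A,B}(I)$, and the claim follows by bounded convergence.

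The map $\pi\mapsto\int_{\mathcal K}F_{A,B}\,\mathrm d\pi$ is therefore continuous and affine on the compact convex set of probability measures on $\mathcal K$. Its image is closed and convex, and contains $E_T$ by Proposition \ref{prop:realize}. So every $F\in C(E_T)$ is the image of some $\pi$. Let $(A,B)$ have law $\pi$ and be independent of $U$, and set
\[
X(t)=d_A(t+U)+d_B(t+U),\qquad t\in\mathbb R.
\]
This process is continuous, has period $1$, and is stationary because $U$ is uniform on the circle. Moreover, $L^*(\mathbf X,[0,T])=\Lambda_{A,B}([U,U+T])-U$ has law $F$. Together with Theorem \ref{thm:direct}, this gives
\[
C(E_T)\subseteq I_{L^*,T}\subseteq I_T\subseteq C(E_T).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
Brill, P.~H. and Posner, M.~J.~M. (1977).
Level crossings in point processes applied to queues: single-server case.
\emph{Operations Research}, 25:662--674.

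\bibitem{LSS}
Luo, S., Shen, J. and Shen, Y. (2018).
A Noether theorem for random locations.
arXiv:1811.03490.

\bibitem{PT}
Pitman, J. and Tang, W. (2018).
The argmin process of random walks, Brownian motion and L\'evy processes.
\emph{Electronic Journal of Probability}, 23, no.~60.

\bibitem{SS12}
Samorodnitsky, G. and Shen, Y. (2012).
Distribution of the supremum location of stationary processes.
\emph{Electronic Journal of Probability}, 17, no.~42.

\bibitem{SS13a}
Samorodnitsky, G. and Shen, Y. (2013).
Is the location of the supremum of a stationary process nearly uniformly distributed?
\emph{Annals of Probability}, 41:3494--3517.

\bibitem{SS13b}
Samorodnitsky, G. and Shen, Y. (2013).
Intrinsic location functionals of stationary processes.
\emph{Stochastic Processes and their Applications}, 123:4040--4064.

\bibitem{SSW}
Shen, J., Shen, Y. and Wang, R. (2019).
Random locations of periodic stationary processes.
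\emph{Stochastic Processes and their Applications}, 129:878--901. arXiv:1603.01527.

\bibitem{Shen16}
Shen, Y. (2016).
Random locations, ordered random sets and stationarity.
\emph{Stochastic Processes and their Applications}, 126:906--929. arXiv:1412.2452.

\bibitem{Zaz}
Zazanis, M.~A. (1992).
Sample path analysis of level crossings for the workload process.
\emph{Queueing Systems}, 11:419--428.

\end{thebibliography}

\end{document}
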